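# A direct proof that constellations with range are equivalent to IS-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould and Stokes proved that the category of constellations with range is equivalent to the category of IS-categories. Their proof passes through ordered categories, canonical radiants, congruences and quotients. We give a short proof from the definitions that uses none of these. It rests on one identity, which holds in every IS-category and is the composition law of the canonical extension. The order-theoretic results that Gould and Stokes use as intermediate steps then follow as consequences.

## 1. The theorem

We compose arrows from left to right, identify objects with identity arrows, and write $D(a)$ and $R(a)$ for the domain and codomain of an arrow $a$. As in [GS22], structures may be proper classes. All constructions are explicit and use no choice.

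### Constellations

Let $Q$ be a class with a partial product. Let $E$ be its class of *right identities*, the elements $e$ such that $s\cdot e=s$ whenever $s\cdot e$ exists. For $e,f\in E$, write $e\le f$ if $e\cdot f$ exists. Then $Q$ is a *constellation with range* if the following hold.

- **(Q1)** If $s\cdot(t\cdot u)$ exists, then $(s\cdot t)\cdot u$ exists and equals it.
- **(Q2)** If $s\cdot t$ and $t\cdot u$ exist, then so does $s\cdot(t\cdot u)$.
- **(Q3)** For each $s$ there is a unique $D(s)\in E$ with $D(s)\cdot s=s$.
- **(Q4)** For each $s$, the class $\{f\in E: s\cdot f\text{ exists}\}$ has a unique least element $R(s)$.
- **(Q5)** If $s\cdot t$ exists, then $R(s\cdot t)=R(R(s)\cdot t)$.

It is *left cancellative* if $s\cdot t=s\cdot u$ implies $R(s)\cdot t=R(s)\cdot u$. A *range radiant* is a map preserving $D$, $R$ and all existing products. Constellations with range and range radiants form a category $\mathcal R$.

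### IS-categories

An *IS-category* is a category with two subcategories containing all objects, whose arrows are called *insertions* and *surjections*, such that the following hold.

- **(IS1)** The insertions form a partial order: between two objects there is at most one insertion, counting both directions. We write $e\le f$ if there is an insertion $e\to f$.
- **(IS2)** Every arrow $a$ is uniquely a surjection $s_a$ followed by an insertion.

It is *regular* if every surjection is an epimorphism. An *IS-functor* is a functor preserving insertions and surjections. IS-categories and IS-functors form a category $\mathcal{IS}$.

### The two constructions

For $Q\in\mathcal R$, the *canonical extension* $C(Q)$ has objects $E$ and an arrow $(s,f)\colon D(s)\to f$ whenever $f\in E$ and $s\cdot f$ exists. Composition is given by
$$(s,D(t))\,(t,f)=(s\cdot t,\,f).$$
The insertions are the arrows $(e,f)$ with $e\in E$, and the surjections are the arrows $(s,R(s))$. For a range radiant $\varphi$, put $C(\varphi)(s,f)=(\varphi(s),\varphi(f))$.

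For $K\in\mathcal{IS}$, let $\Sigma K$ be the class of surjections, with $D$ and $R$ inherited from $K$. The product $s\cdot t$ exists when there is an insertion $i\colon R(s)\to D(t)$, and it is then the surjective factor of the composite $s\,i\,t$. For an IS-functor $F$, let $\Sigma F$ be its restriction to surjections.

> **Theorem** (Gould–Stokes [GS22, Theorems 9.1 and 9.5]). These constructions are functors $C\colon\mathcal R\to\mathcal{IS}$ and $\Sigma\colon\mathcal{IS}\to\mathcal R$. The maps
> $$\eta\colon Q\to\Sigma C(Q),\quad s\mapsto(s,R(s)),\qquad\qquad \tau\colon K\to C(\Sigma K),\quad a\mapsto(s_a,R(a))$$
> are natural isomorphisms in $\mathcal R$ and $\mathcal{IS}$ respectively. Hence $\mathcal R$ and $\mathcal{IS}$ are equivalent. Under both functors, left cancellative constellations correspond exactly to regular IS-categories.

Gould and Stokes describe $\Sigma K$ through an order on arrows, and their Theorem 9.1 includes some further assertions. Section 4 proves these and checks that the two descriptions of $\Sigma K$ agree.

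## 2. Previous work and what is new

Constellations are due to Gould and Hollings [GH10], and $C(Q)$ is due to Gould and Stokes [GS17]. IS-categories are the categories with a weak inclusion system in the sense of Căzănescu and Roşu [CR97], a notion that grew out of [DGS93].

The only published proof of the theorem that I know is the one in [GS22]. It reconstructs an IS-category in four stages.

1. It orders the arrows and shows that the surjections form an ordered category with restrictions (Proposition 7.3 and Theorem 9.1).
2. It turns such ordered categories into constellations (Theorem 5.7).
3. It shows that $a\mapsto s_a$ is a canonical radiant (Theorem 9.1).
4. It obtains $\tau$ from the theory of canonical congruences and quotients of [GS17] (Proposition 6.2).

Morphisms are then treated through the order (Proposition 7.5 and Lemma 9.4).

General results on strict factorization systems offer a second route. Rosebrugh and Wood [RW02] identify these systems with distributive laws, and Štěpán [Š23] identifies them with codomain-discrete double categories. On that route one must prove the general correspondence, specialise it to partial orders, and then still translate the result into the constellation axioms.

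**What is new here is the proof.** Write $s^f$ for a surjection $s$ followed by the insertion into $f$. We take the identity
$$s^{D(t)}\,t^f=(s\cdot t)^f$$
as the starting point, since it follows in one line from the definition of the product above. It says at once that $K$ composes as $C(\Sigma K)$ does. It also transfers the unit and associative laws of $K$ to $\Sigma K$. This replaces all four stages, and no third kind of structure is needed between $\mathcal R$ and $\mathcal{IS}$.

Factoring an insertion followed by a surjection is a standard device: it defines the distributive law in [RW02] and the restrictions in [GS22]. The forward half of Lemma 1 and the facts in Step 1 are also known [GH10, GS17, GS22]. We reprove them, so that no cited result is used anywhere. Section 3 is the entire proof.

## 3. The proof

We first put the axioms in a convenient form.

**Lemma 1.** *A constellation with range is the same thing as a class $Q$ with a partially ordered subclass $E$, maps $D,R\colon Q\to E$ fixing $E$ pointwise, and a product $s\cdot t$ that exists exactly when $R(s)\le D(t)$, such that:*

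- **(A)** *$D(s\cdot t)=D(s)$ and $R(s\cdot t)\le R(t)$, with equality if $R(s)=D(t)$;*
- **(B)** *$D(s)\cdot s=s$, and $s\cdot f=s$ for all $f\in E$ with $f\ge R(s)$;*
- **(C)** *if $s\cdot t$ and $t\cdot u$ exist, then $(s\cdot t)\cdot u$ and $s\cdot(t\cdot u)$ exist and are equal.*

Note that (A)–(C) give, whenever $s\cdot t$ exists,
$$s\cdot t=s\cdot(R(s)\cdot t),\qquad D(R(s)\cdot t)=R(s).\tag{1}$$

*Proof.* Assume (Q1)–(Q5). Then (Q1) and (Q2) give (C). For $e\in E$ we have $e=D(e)\cdot e=D(e)$, so $D$ fixes $E$ and $e\le e$.

If $e\in E$ and both $s\cdot e$ and $e\cdot t$ exist, then $s\cdot t=(s\cdot e)\cdot t$ exists by (C). It follows that $\le$ is transitive, that $s\cdot f$ exists for $f\in E$ exactly when $R(s)\le f$, and that $s\cdot t$ exists if $s\cdot D(t)$ does. The converse of the last statement is (Q1) applied to $s\cdot(D(t)\cdot t)$. So $s\cdot t$ exists exactly when $R(s)\le D(t)$, and (B) holds.

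If $e\le f\le e$, then $e$ and $f$ are both least in (Q4) for $s=e$. Hence $R(e)=e$ and $\le$ is antisymmetric. Finally, (C) shows that $D(s)\cdot(s\cdot t)=s\cdot t$ and that $(s\cdot t)\cdot R(t)$ exists. This gives (A), whose equality case is an instance of (Q5).

Conversely, take a structure as in the lemma. By (A), $s\cdot(t\cdot u)$ exists exactly when $s\cdot t$ and $t\cdot u$ do, so (C) gives (Q1) and (Q2). Elements of $E$ are right identities by (B), and any right identity $x$ satisfies $x=D(x)\cdot x=D(x)\in E$. If $e\in E$ and $e\cdot s=s$, then $e=D(s)$ by (A), which gives (Q3). For $f\in E$, the product $s\cdot f$ exists exactly when $R(s)\le f$. So the given order is the one defined in Section 1, and (Q4) holds. Lastly, (Q5) follows from (1) and (A). ∎

### Step 1. $C$ is a functor into $\mathcal{IS}$

Composition in $C(Q)$ is well defined and has the right endpoints by (A). It has identities $(e,e)$ by (B), and it is associative by (C).

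The identities are both insertions and surjections. Since $(e,f)(f,g)=(e,g)$, the insertions form a copy of $(E,\le)$. The surjections are closed under composition by the equality case of (A). A surjection followed by an insertion has the form
$$(s,R(s))\,(R(s),f)=(s,f),\tag{2}$$
so each arrow has exactly one such factorisation.

A range radiant $\varphi$ preserves $D$, $R$ and products, and hence also $E$ and its order. So $C(\varphi)$ is an IS-functor. Being defined coordinatewise, $C$ preserves identity maps and composites.

### Step 2. $\Sigma$ is a functor into $\mathcal R$

Let $K$ be an IS-category and let $E$ be its partially ordered class of objects. For a surjection $s$ and an object $f\ge R(s)$, let $s^f$ be $s$ followed by the insertion $R(s)\to f$. Thus $s^{R(s)}=s$, and for objects $e\le f$ the arrow $e^f$ is the insertion $e\to f$. Axiom (IS2) says:
$$\text{every arrow is }s^f\text{ for exactly one pair }(s,f).\tag{3}$$

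For $R(s)\le D(t)$, the definition of the product reads $s^{D(t)}\,t=(s\cdot t)^{R(t)}$. Composing with an insertion $R(t)\to f$ gives
$$\boxed{\;s^{D(t)}\,t^f=(s\cdot t)^f\quad\text{for all }f\ge R(t).\;}\tag{$*$}$$

We now read off the laws of Lemma 1, using (3) to cancel superscripts.

**(A)** By definition, $D(s\cdot t)=D(s)$ and $R(s\cdot t)\le R(t)$. If $R(s)=D(t)$, then $st$ is already a surjection, so $s\cdot t=st$ has codomain $R(t)$.

**(B)** We have $D(s)\cdot s=D(s)\,s=s$ and $(s\cdot f)^f=s^f f=s^f$.

**(C)** Both products exist by (A). Applying $(*)$ to the two bracketings of the middle term below gives
$$((s\cdot t)\cdot u)^{R(u)}=s^{D(t)}\,t^{D(u)}\,u=(s\cdot(t\cdot u))^{R(u)}.$$

Hence $\Sigma K$ is a constellation with range.

An IS-functor $F$ sends the insertion $e\to f$ to the insertion $F(e)\to F(f)$, so
$$F(s^f)=F(s)^{F(f)}.\tag{4}$$
Applying $F$ to $(*)$ therefore gives $F(s)\cdot F(t)=F(s\cdot t)$. Since $F$ also preserves $D$ and $R$, its restriction $\Sigma F$ is a range radiant. Restriction preserves identity maps and composites.

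### Step 3. The natural isomorphisms

The map $C(\Sigma K)\to K$ given by $(s,f)\mapsto s^f$ is the identity on objects and respects endpoints. It is bijective by (3), preserves composition by $(*)$, and is natural by (4). It sends $(s,R(s))$ to $s$ and $(e,f)$ to the insertion $e\to f$, so it maps surjections onto surjections and insertions onto insertions. It is therefore a natural isomorphism in $\mathcal{IS}$, and its inverse is $\tau$.

The map $\eta$ is a bijection that preserves $D$ and $R$ and identifies the two copies of $(E,\le)$. So it preserves and reflects the existence of products. By (2) we have $\eta(s)^f=(s,f)$, and hence
$$\eta(s)^{D(t)}\,\eta(t)=(s\cdot t,R(t))=\eta(s\cdot t)^{R(t)}.$$
This says that $\eta(s)\cdot\eta(t)=\eta(s\cdot t)$. Naturality is the equation $C(\varphi)(s,R(s))=(\varphi(s),R(\varphi(s)))$.

### Step 4. Cancellation

Consider the condition
$$s\cdot t=s\cdot u\ \text{ and }\ D(t)=D(u)=R(s)\quad\Longrightarrow\quad t=u.\tag{5}$$
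It is a special case of left cancellativity of $Q$. By (1), it yields the general case when applied to $R(s)\cdot t$ and $R(s)\cdot u$.

Regularity of $C(Q)$ means that $(s,R(s))(t,f)=(s,R(s))(u,f)$ implies $t=u$. This is (5) for those $t,u$ whose ranges have a common upper bound $f$. Such a bound always exists under the hypotheses of (5), because (A) gives $R(t)=R(s\cdot t)=R(s\cdot u)=R(u)$.

So $Q$ is left cancellative if and only if $C(Q)$ is regular. Since $K\cong C(\Sigma K)$, it follows that $K$ is regular if and only if $\Sigma K$ is left cancellative. This completes the proof of the theorem. ∎

## 4. The order-theoretic statements

Nothing in this section was used above. It recovers the remaining assertions of [GS22, Theorem 9.1], and then the other correspondence theorem of that paper.

An *ordered category* is a category with a partial order on arrows for which $D$, $R$ and composition are monotone. It *has restrictions* if, for each arrow $s$ and object $e\le D(s)$, there is a unique arrow $e|s\le s$ with domain $e$. Its *associated product* of $s$ and $t$ is then $s\,(R(s)|t)$, defined when $R(s)\le D(t)$.

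The *I-order* on an IS-category is defined by $a\le b$ if $ai=jb$ for some insertions $i,j$.

A map $\rho$ from a category onto a constellation is a *canonical radiant* if it satisfies three conditions.

- It preserves $D$ and existing products.
- Whenever $\rho(a)\cdot\rho(b)$ exists, $\rho(a)$ and $\rho(b)$ have composable preimages.
- If $\rho(a)=\rho(b)$, then $D(a)=D(b)$; if also $R(a)=R(b)$, then $a=b$.

**Proposition 2** (the rest of [GS22, Theorem 9.1]). *An IS-category $K$ is an ordered category under its I-order. Its surjections form an ordered category with restrictions, which is left cancellative if $K$ is regular, and whose associated product is that of $\Sigma K$. The map $\rho\colon K\to\Sigma K$ given by $a\mapsto s_a$ is a canonical radiant.*

*Proof.* In an equation $ai=jb$, the insertions must be $j\colon D(a)\to D(b)$ and $i\colon R(a)\to R(b)$. So the I-order extends the order on objects, and $D$ and $R$ are monotone. Reflexivity is clear. If $a\le b\le a$, then $i$ and $j$ are identities, so $a=b$. If $ai=jb$ and $bk=lc$, then $a(ik)=(jl)c$, which gives transitivity.

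Suppose $a\le b$ and $c\le d$, with $ac$ and $bd$ defined. Then $ai=jb$ and $ck=i\,d$ with the same insertion $i\colon R(a)\to R(b)$. Hence $(ac)k=j(bd)$, so composition is monotone.

Let $u,s$ be surjections and let $e\le D(s)$. The statement "$u\le s$ and $D(u)=e$" means $u^{R(s)}=e^{D(s)}s$, that is, $u=e\cdot s$. So restrictions exist and $e|s=e\cdot s$. By (1), the associated product is $s\,(R(s)\cdot t)=s\cdot t$. If $K$ is regular, surjections cancel on the left in $K$, and hence in the subcategory.

Finally, $\rho(s^f)=s$, so $\rho$ is onto and preserves $D$. Identity $(*)$ shows that $\rho$ preserves products, and it supplies the composable preimages $s^{D(t)}$ and $t$. The third condition follows from (3). ∎

**Proposition 3** ([GS22, Theorems 5.7 and 5.10]). *Taking the associated product is an isomorphism from the category of ordered categories with restrictions and order-preserving functors onto $\mathcal R$. It preserves and reflects left cancellativity.*

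*Proof.* The associated product is $s\cdot t=st'$, where $t'$ is the unique arrow below $t$ with domain $R(s)$. We have $R(t')\le R(t)$. Also $t'=t$ if $R(s)=D(t)$, and $t'=R(s)$ if $t$ is an object. This gives (A) and (B).

For (C), write $s\cdot t=st'$ and $t\cdot u=tu'$ in this way, and put $u''=R(t')|u'$. Then $u''\le u$ and $t'u''\le tu'$, so both $(s\cdot t)\cdot u$ and $s\cdot(t\cdot u)$ equal $st'u''$. By Lemma 1 we have a constellation with range.

Every $Q\in\mathcal R$ arises in this way, by Proposition 2 and the isomorphism $Q\cong\Sigma C(Q)$. It does so uniquely, since composition and order are recovered by
$$st=s\cdot t\quad\text{when }R(s)=D(t),\qquad\qquad s\le t\iff s=D(s)\cdot t.$$
These formulas also show that every range radiant is an order-preserving functor. Conversely, an order-preserving functor preserves the description $s\cdot t=st'$ with $t'\le t$, so it is a range radiant. Left cancellativity of the category is exactly condition (5). ∎
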